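# Learning-Augmented Online TSP: Optimal Trade-offs for Open Routes and on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Online Traveling Salesperson Problem when the request locations are predicted with error $\eta$. Bampis et al. (ESA 2023) obtained competitive ratios of $\min\{3/2+5\eta,\,17/6\}$ for the open variant and $\min\{3/2+5\eta,\,11/4\}$ for the closed variant in general metric spaces.

For the open variant we obtain $\min\{3/2+5\eta,\,5/2\}$ and show that none of the three constants can be lowered. We also determine the entire consistency–robustness trade-off. For the closed variant we reduce the robustness to $9/4$ at consistency $3/2$. This is optimal among algorithms that wait at the origin for half the length of a shortest tour, as the known $3/2$-consistent algorithms for general metrics do. On trees we obtain $\min\{3/2+5\eta,\,2\}$ for the closed variant, so optimal consistency and optimal robustness hold together.

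## 1 Introduction

In the Online Traveling Salesperson Problem (OLTSP) [4], requests appear over time in a metric space. A server of at most unit speed starts at an origin and must visit each request after its release. The *open* variant minimizes the time at which the last request is served. The *closed* variant minimizes the time at which the server is back at the origin with all requests served.

Gouleakis, Lakis and Shahkarami [3] introduced a learning-augmented version (LA-OLTSP) on the line. The algorithm is given a predicted location for each request, but no information on release times. It is judged by its competitive ratio with perfect predictions (*consistency*), with arbitrary predictions (*robustness*), and as a function of the error (*smoothness*).

With perfect predictions, the optimal ratio in general metrics is $3/2$ in both variants [2, 3]. Bampis et al. [1] made this guarantee smooth and robust with their algorithm LA-SWAG. To our knowledge, their bounds are the best known in this model. In the open variant they left the robustness between $5/2$ and $17/6$, and the coefficient of the error between $1/2$ and $5$. In the closed variant the robustness remained between $2$ and $11/4$.

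### 1.1 Our contributions and techniques

We give an algorithm LEASH($\lambda$), with a parameter $\lambda\in[0,1/2]$, that runs in single-exponential time.

**Theorem 1 (Open Variant).** *In general metric spaces, LEASH($\lambda$) has competitive ratio at most*
$$\min\Big\{2+\lambda,\ \max\big\{\tfrac32+5\eta,\ 2-\lambda+4\eta\big\}\Big\}$$
*for open LA-OLTSP. In particular, it is $(2-\lambda)$-consistent and $(2+\lambda)$-robust, and LEASH($1/2$) is $\min\{3/2+5\eta,\,5/2\}$-competitive.*

No $(2-\lambda)$-consistent algorithm for the open variant has robustness below $2+\lambda$, even on the line [1, Section 4.2]. No algorithm has consistency below $3/2$, even on the ring [2]. Theorem 1 therefore gives the whole Pareto front. The coefficient $5$ is optimal too.

**Theorem 2 (Smoothness Lower Bound).** *For every $\beta\in[2,3)$ there is $\eta_0>0$ with the following property. For each $\eta\in(0,\eta_0]$, every $3/2$-consistent and $\beta$-robust algorithm for open LA-OLTSP in general metric spaces has competitive ratio at least $3/2+5\eta$ on instances of error $\eta$.*

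**Theorem 3 (Closed Variant).** *In general metric spaces, LEASH($\lambda$) has competitive ratio at most*
$$\min\Big\{2+\lambda,\ \max\big\{\tfrac32+5\eta,\ \tfrac{2+\lambda}{1+2\lambda}(1+4\eta)\big\}\Big\}$$
*for closed LA-OLTSP. In particular, LEASH($1/4$) is $\min\{3/2+6\eta,\,9/4\}$-competitive and LEASH($1/3$) is $\min\{3/2+5\eta,\,7/3\}$-competitive.*

Call an algorithm *patient* if, under perfect predictions, it stays at the origin until all requests are released or the time reaches half the length of a shortest tour. LEASH, LA-SWAG and the general algorithm of [2] are all patient.

**Theorem 4 (Robustness Lower Bound).** *No patient $3/2$-consistent algorithm for closed LA-OLTSP in general metric spaces has robustness below $9/4$.*

For unrestricted algorithms, we do not close the gap between $2$ and $9/4$ in general metrics. We do close it on trees.

**Theorem 5 (Trees).** *There is a $\min\{3/2+5\eta,\,2\}$-competitive algorithm for closed LA-OLTSP on trees.*

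In the closed variant, consistency below $3/2$ is impossible on the line [3]. A ratio below $2$ is impossible on stars when only the number of requests is known [2], and hence when all predictions are at the origin. So both $3/2$ and $2$ are optimal in Theorem 5.

**Table 1.** Robustness at consistency $3/2$. Optimal values are in bold.

| Variant | Space | LA-SWAG [1] | This paper | Lower bound |
|---|---|---|---|---|
| Open | General | 17/6 | **5/2** | 5/2 [1] |
| Open | Trees | 8/3 | **5/2** | 5/2 [1] |
| Closed | General | 11/4 | 9/4 | 2 [2]; 9/4 if patient |
| Closed | Euclidean | 5/2 | 9/4 | – |
| Closed | Trees | 5/2 | **2** | 2 [2] |

We keep two ingredients of [1, 2]: waiting until half of a short route is released, and finishing optimally once the last request appears. The difference lies in what happens in between. We plan with the true locations of the released requests, and advance only along an initial part of the plan that contains no unreleased request. Large errors then cannot pull the server away from the plan.

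The server stays within distance $\lambda t$ of the origin at time $t$. In the closed variant it may exceed this distance once it is able to serve all released requests and be home by time $(2+\lambda)t$.

### 1.2 Further related works

Without predictions, closed OLTSP has optimal ratio $2$ [4, 5]. Our choice between going home and completing the current tour follows the analyses of Plan-At-Home [4] and SmartStart [5]. Keeping the server within a fixed fraction of the elapsed time from the origin is also an invariant of the half-line algorithm of Baligács, Disser and Thelen [6]. Other prediction models for OLTSP are studied in [7, 8, 9]. Location predictions for the traveling repairperson problem appear in [10].

## 2 Preliminaries

**Online TSP.** We work in a metric space $(M,d)$ with origin $O$, in which any two points $x,y$ are joined by a path of length $d(x,y)$. Request $q_i$, for $1\le i\le n$, has location $x_i$ and release time $t_i$. Let $t_f=\max_i t_i$. Let $F$ be the length of a shortest walk from $O$ through all $x_i$, ending at $O$ in the closed variant. The online and optimal offline costs are $|\mathrm{ALG}|$ and $|\mathrm{OPT}|$. All algorithms are deterministic.

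**The prediction setting.** As in [1], the algorithm knows $n$ and predictions $p_1,\dots,p_n$. At time $t_i$ it learns that $q_i$ is released at $x_i$. Put
$$\Delta=\sum_{i=1}^n d(x_i,p_i),\qquad \eta=\Delta/F .$$
If $F=0$, we set $\eta=0$ when $\Delta=0$ and $\eta=\infty$ otherwise. We repeatedly use $t_f\le|\mathrm{OPT}|$, $F\le|\mathrm{OPT}|$ and, for finite $\eta$, $\Delta\le\eta|\mathrm{OPT}|$.

An algorithm is *$\alpha$-consistent* if $|\mathrm{ALG}|\le\alpha|\mathrm{OPT}|$ whenever $\eta=0$. It is *$\beta$-robust* if $|\mathrm{ALG}|\le\beta|\mathrm{OPT}|$ on every instance.

## 3 The framework: the LEASH algorithm

The *estimated location* of $q_i$ at time $t$ is $x_i$ if $t_i\le t$, and $p_i$ otherwise. An order $\sigma$ of the requests defines a route from $O$ through the estimated locations along shortest paths. In the closed variant the route ends at $O$.

Let $\ell_\sigma(t)$ be the length of this route. Let $r_\sigma(t)$ be the length of its part from the first unreleased request onward, or $0$ if all requests are released.

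**Definition 6 (Plan).** Let $T$ be the first time at which some order $\sigma$ satisfies $\ell_\sigma(T)\le 2T$ and $r_\sigma(T)\le T$. Fix such an order and put $\ell=\ell_\sigma(T)$. The *plan* $w:[0,\ell]\to M$ is its route at time $T$, parametrized by arc length. Put $m=\max\{0,\ell-T\}$.

The time $T$ exists and can be recognized online, because $\ell_\sigma$ and $r_\sigma$ are right-continuous and change only at releases. By definition,
$$\ell\le 2T,\qquad m\le T,\qquad \ell-m\le T. \tag{1}$$
Each request has a *position* in $[0,\ell]$ on the plan. Since $r_\sigma(T)\le T$, every request released after $T$ has position at least $m$. A *detour* for such a request $q_i$ is the round trip $p_i\to x_i\to p_i$. All detours together have length at most $2\Delta$.

**Lemma 7.** $2T\le|\mathrm{OPT}|+2\Delta$.

*Proof.* Let $t=|\mathrm{OPT}|/2+\Delta$, and let $\sigma$ be the order of OPT. Moving one stop of a route by $\delta$ changes the length of the route by at most $2\delta$. Hence $\ell_\sigma(t)\le|\mathrm{OPT}|+2\Delta=2t$.

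If some request is unreleased at time $t$, then OPT serves the first such request in $\sigma$ after time $t$. Hence $r_\sigma(t)\le|\mathrm{OPT}|-t+2\Delta=t$. Otherwise $r_\sigma(t)=0$. In both cases $T\le t$. ∎

We will use the lemma in the form
$$\max\{2T,|\mathrm{OPT}|\}+T+2\Delta\ \le\ \tfrac32|\mathrm{OPT}|+5\Delta. \tag{2}$$

For $t\ge T$, let $s(t)$ be the server's position on the plan, and let $E(t)=\sum_{T<t_i\le t}d(x_i,p_i)$. In the closed variant, a time $t$ is *covered* if
$$\ell-s(t)+2E(t)\le(1+\lambda)t .$$
At a covered time, the server could serve all released requests and be home by time $(2+\lambda)t$. The notion applies until Step 5 below or the breaking rule begins.

> **Algorithm 1: LEASH($\lambda$)**
>
> **Breaking rule.** At time $t_f$, abandon the steps below and finish along a shortest walk through the unserved requests, ending at $O$ in the closed variant.
>
> 1. Wait at $O$ until time $T$, and fix the plan.
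> 2. Follow the plan with $s(t)=\min\{t-T,\ \lambda t,\ m\}$. In the open variant, remain in this step. In the closed variant, go to Step 3 at the first covered time $t^*$.
> 3. Advance at unit speed to position $m$.
> 4. Wait there as long as $m\le\lambda t$ or $t$ is covered.
> 5. Let $\tau$ be the supremum of the covered times so far. Complete the plan without waiting, making detours exactly for the requests with $T<t_i<\tau$. Then wait at $O$.

The transition times are well defined because $s$ is continuous and $E$ is a right-continuous step function.

If $t_f\le T$, the breaking rule is applied at the origin and $|\mathrm{ALG}|\le t_f+F$. This is at most $2|\mathrm{OPT}|$, and by (2) it is at most $\frac32|\mathrm{OPT}|+5\Delta$. In all upper-bound proofs we may therefore assume $t_f>T$.

**Lemma 8.** *We have $F\le\ell+2\Delta$. If Step 5 is not executed, then*
$$|\mathrm{ALG}|\le t_f+s(t_f)+F, \tag{3}$$
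$$|\mathrm{ALG}|\le t_f-s(t_f)+\ell+2\Delta. \tag{4}$$

*Proof.* The plan with all detours visits every request, so $F\le\ell+2\Delta$. At time $t_f$ the server could return to $O$ and follow a walk of length $F$, which gives (3). The requests at positions below $s(t_f)\le m$ were released by time $T$ and have been served. So the server could also complete the plan with all detours, which gives (4). ∎

## 4 Performance guarantees in general metrics

### 4.1 Smoothness

**Lemma 9 (Smoothness, Open).** *In the open variant,*
$$|\mathrm{ALG}|\le\max\big\{\tfrac32|\mathrm{OPT}|+5\Delta,\ (2-\lambda)|\mathrm{OPT}|+4\Delta\big\}.$$

*Proof.* We have $t_f-s(t_f)=\max\{T,\ t_f-m,\ (1-\lambda)t_f\}$. By (4) and (1),
$$|\mathrm{ALG}|\le\max\{3T,\ t_f+T,\ (1-\lambda)t_f+2T\}+2\Delta .$$
Apply (2) to the first two terms and Lemma 7 to the third. ∎

**Lemma 10 (Smoothness, Closed).** *In the closed variant, if $\eta\le\lambda/2$, then*
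$$|\mathrm{ALG}|\le\max\Big\{\tfrac32|\mathrm{OPT}|+5\Delta,\ \tfrac{2+\lambda}{1+2\lambda}\big(|\mathrm{OPT}|+4\Delta\big)\Big\}.$$

*Proof.* Suppose that Step 5 begins at some time $t$. Then $t\ge T+m\ge\ell$, we have $m>\lambda t$, and $t$ is not covered. Hence
$$2\Delta>(1+\lambda)t+m-\ell>(1+2\lambda)t-\ell\ge2\lambda\ell .$$
It follows that $(1+2\lambda)\Delta>\lambda(\ell+2\Delta)\ge\lambda F$. This gives $\eta>\lambda/(1+2\lambda)\ge\lambda/2$, a contradiction. So Step 5 is not executed, and (4) applies.

If $s(t_f)=m$, then $|\mathrm{ALG}|\le t_f+T+2\Delta$, and (2) proves the claim.

Otherwise, let $t'$ be the time at which Step 2 ends, either $t^*$ or $t_f$. The server moves at unit speed between $t'$ and $t_f$, so
$$t_f-s(t_f)=t'-s(t')=\max\{T,\ (1-\lambda)t'\}.$$

- If $(1-\lambda)t'\le T$, then $|\mathrm{ALG}|\le3T+2\Delta$, and (2) applies again.
- If $(1-\lambda)t'>T$, then $t'>T$ and $s(t')=\lambda t'$. No time in $[T,t')$ is covered. Letting $t$ increase to $t'$ gives $\ell-\lambda t'+2\Delta\ge(1+\lambda)t'$, that is, $t'\le(\ell+2\Delta)/(1+2\lambda)$. By (4),
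$$|\mathrm{ALG}|\le(1-\lambda)t'+\ell+2\Delta\le\frac{2+\lambda}{1+2\lambda}(\ell+2\Delta).$$
Finally, $\ell+2\Delta\le|\mathrm{OPT}|+4\Delta$ by (1) and Lemma 7. ∎

**The lower bound.** We force the server to commit to one of two routes of equal predicted length. Moving a single request by $\Delta$ then lengthens that route by $2\Delta$ and shortens the other by $2\Delta$.

*Proof of Theorem 2.* Let $k=\lceil7/(3-\beta)\rceil\ge7$ and $\eta_0=1/(8k+12)$. For $\varepsilon\in(0,1/2)$, put
$$g=2k+1-2\varepsilon,\qquad L=g+2k+5,\qquad \Delta=\frac{\eta L}{1+2\eta}\le\frac12 .$$
The metric space is the graph with the following edges.

| Edges | $OA,\ OA',\ OZ$ | $AB,\ A'B'$ | $BU$ | $UA'$ | $B'U'$ | $U'A$ | $UU'$ |
|---|---|---|---|---|---|---|---|
| Length | $g$ | $2$ | $k+1$ | $k$ | $k+1-\Delta$ | $k-\Delta$ | $\Delta$ |

The distances from $U$ and $U'$ are as follows.

| | $A$ | $B$ | $A'$ | $B'$ |
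|---|---|---|---|---|
| $U$ | $k$ | $k+1$ | $k$ | $k+1$ |
| $U'$ | $k-\Delta$ | $k+1+\Delta$ | $k+\Delta$ | $k+1-\Delta$ |

A path between the pairs $\{A,B\}$ and $\{A',B'\}$ passes through $O$, $U$ or $U'$. It therefore has length at least $2k$.

*Lengths of walks.* Consider a walk that starts at $A$ or $A'$ and visits both pairs and a fifth point $V\in\{U,U'\}$. Its length is at least
$$\begin{cases}2k+5&\text{if }V=U,\\ 2k+5+2\Delta&\text{if }V=U'\text{ and it starts at }A,\\ 2k+5-2\Delta&\text{if }V=U'\text{ and it starts at }A'.\end{cases} \tag{5}$$
To see this, order the five points by first visit. If two consecutive points lie in different pairs, the length is at least $2k+(k-\Delta)>2k+6$. Otherwise the order is the starting pair, then $V$, then the other pair, and the table gives (5).

*The instances.* The predictions are $A,B,A',B',U$. Put
$$\theta_0=L/2-\varepsilon=g+2,\qquad\theta_1=L/2+\varepsilon,\qquad\theta_2=L/2+1 .$$
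In the four instances below, the first four predictions are correct. The requests at $A$ and $A'$ are released at time $g$, and the fifth request at time $\theta_2$.

| | Release of $B$ | Release of $B'$ | Fifth location |
|---|---|---|---|
| $I_1$ | $L$ | $\theta_0$ | $U$ |
| $I_2$ | $\theta_0$ | $L$ | $U$ |
| $I_3$ | $\theta_0$ | $\theta_1$ | $U$ |
| $I_4$ | $\theta_0$ | $\theta_1$ | $U'$ |

The order $A',B',U,A,B$ serves $I_1$ by time $L$. The order $A,B,U,A',B'$ does so for $I_2$ and $I_3$. By consistency, the algorithm finishes these three instances by time $3L/2=6k+9-3\varepsilon$.

For $I_4$, the order $A',B',U',A,B$ and (5) give $F=L-2\Delta$ and $|\mathrm{OPT}|\le F+2\varepsilon$. The error of $I_4$ is thus exactly $\eta$. The algorithm cannot distinguish $I_4$ from $I_1$, $I_2$ and $I_3$ before times $\theta_0$, $\theta_1$ and $\theta_2$, respectively.

*Robustness keeps the server away from the requests.* In the run on $I_4$, let $y(t)$ be the server's distance from $O$, taken with a plus sign on $OA$ and a minus sign on $OA'$. On $OZ$, put $y(t)=0$.

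All five requests could instead appear at $Z$ at time $g$. The optimum would then be $g$, and the algorithm would pay at least $2g+|y(g)|$ if $y(g)\ne0$. Hence $|y(g)|\le(\beta-2)g$. Since $\theta_2<g+4$,
$$|y(t)|\le(\beta-2)(2k+1)+4\le2k-9\qquad(g\le t\le\theta_2).$$
In particular, the server reaches neither $A$ nor $A'$ by time $\theta_2$. From such a time $t$, it needs at least $g-y(t)$ to reach $A$ before $A'$, and at least $g+y(t)$ to reach $A'$ before $A$.

*Consistency fixes the direction.* We claim that on $I_1$ the server reaches $A'$ before $A$. Otherwise it first reaches $A$, at a time at least $\theta_0+g-(2k-9)\ge2k+11$. There are two cases.

- It visits one of $U,A',B'$ before serving $B$. After $A$, it then either travels to the other pair and back, or visits $U$, then $B$, then the other pair. Both take at least $4k$, so it finishes no earlier than $6k+11$.
- It visits all of $U,A',B'$ after serving $B$, hence after time $L$. From $B$ this takes at least $2k+3$ if $U$ comes first, and at least $3k$ otherwise. It finishes no earlier than $L+2k+3=6k+9-2\varepsilon$.

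Both cases contradict the deadline $3L/2$. The same argument, with the pairs exchanged, shows that on $I_2$ the server reaches $A$ before $A'$.

Applying (5) to $I_1$, $I_2$ and $I_3$ now gives
$$\theta_0+y(\theta_0)+L\le\tfrac32L,\qquad\theta_1-y(\theta_1)+L\le\tfrac32L,\qquad\theta_2-|y(\theta_2)|+L\le\tfrac32L .$$
That is, $y(\theta_0)\le\varepsilon$, $y(\theta_1)\ge\varepsilon$ and $|y(\theta_2)|\ge1$. The speed limit then forces $1\le y(\theta_2)\le1+2\varepsilon$.

*The cost on $I_4$.* By (5),
$$|\mathrm{ALG}|\ge\theta_2+L+\min\{2\Delta-y(\theta_2),\ y(\theta_2)-2\Delta\}\ge\tfrac32L+2\Delta-2\varepsilon=\big(\tfrac32+5\eta\big)F-2\varepsilon .$$
Divide by $|\mathrm{OPT}|\le F+2\varepsilon$ and let $\varepsilon\to0$. ∎

### 4.2 Robustness

**Lemma 11 (Robustness).** *LEASH($\lambda$) is $(2+\lambda)$-robust in both variants.*

*Proof.* Suppose first that Step 5 is not executed and $s(t_f)\le\lambda t_f$. Then (3) gives
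$$|\mathrm{ALG}|\le(1+\lambda)t_f+F\le(2+\lambda)|\mathrm{OPT}|.$$
This case includes every run of the open variant.

In the remaining case the variant is closed and Step 3 has been reached, so some time is covered. Let $\tau\le t_f$ be the supremum of the covered times, and put $E^-=\sum_{T<t_i<\tau}d(x_i,p_i)$. Either $\tau$ is covered or it is a limit of covered times from below. In both cases,
$$\ell-s(\tau)+2E^-\le(1+\lambda)\tau. \tag{6}$$

The server is never in Step 4 with $m\le\lambda t$. If it were, it would stay there until $t_f$, and we would be in the first case. So it waits in Step 4 only at covered times. On $[\tau,t_f]$ its movement therefore agrees with the following schedule:

1. From position $s(\tau)$, complete the plan without waiting, with detours for the requests with $T<t_i<\tau$.
2. Wait at $O$ until $t_f$, if necessary.
3. Serve the remaining requests by a shortest tour, of length $F'\le F$.

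The breaking rule finishes no later than this schedule. By (6), the first part ends by time $(2+\lambda)\tau$.

Every remaining request is released at time $\tau$ or later. OPT thus visits all of them on a walk of length at most $|\mathrm{OPT}|-\tau$ that ends at $O$. Traversing this walk backward and then forward shows that $F'\le2(|\mathrm{OPT}|-\tau)$. Hence
$$|\mathrm{ALG}|\le\max\big\{t_f+F,\ (2+\lambda)\tau+2(|\mathrm{OPT}|-\tau)\big\}\le(2+\lambda)|\mathrm{OPT}|. \qquad ∎$$

*Proof of Theorem 1.* Combine Lemmas 9 and 11. ∎

*Proof of Theorem 3.* For $\eta\le\lambda/2$, combine Lemmas 10 and 11. For $\eta>\lambda/2$, the claimed bound equals $2+\lambda$, so Lemma 11 suffices.

For $\lambda=1/4$, the last term of the bound is $3/2+6\eta$. For $\lambda=1/3$ it is $\frac75(1+4\eta)$, which is at most $3/2+5\eta$ when $\eta\le1/6$. When $\eta>1/6$, we have $3/2+5\eta>7/3$. ∎

**The lower bound for patient algorithms.** A patient algorithm can be forced to follow a shortest predicted tour exactly. We build an instance where that tour begins with an edge that is useless for the released requests.

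*Proof of Theorem 4.* Fix $0<\delta<\varepsilon<1$ with $1/\delta$ an integer. Take a graph with vertices $O,A,X$. It has an edge $OA$ of length $\varepsilon$, an edge $OX$ of length $2$, and two parallel edges $e_1,e_2$ of length $4$ between $A$ and $X$. There are two groups of requests.

- *Cycle requests* are predicted at spacing $\delta$ along $e_1$ and $e_2$, including $A$ and $X$. They appear there at time $0$.
- *Chord requests* are predicted at the multiples of $\delta$ in the interior of $OX$, and are released at time $8$. In instance $I$ they appear as predicted. In instance $I'$ they all appear at $O$.

For a walk between vertices, let $n_e$ be the number of complete crossings of edge $e$. Suppose that the walk visits all predicted points on $e\in\{e_1,e_2,OX\}$. It then spends at least $|e|$ on $e$. If $n_e$ is even, it spends at least $2|e|-2\delta$ there. Indeed, when $n_e=0$, its excursions from the two ends can leave a gap of length at most $\delta$.

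*Shortest tours of $I$.* In a closed walk from $O$, the numbers $n_{OA}$, $n_{OX}$ and $n_{e_1}+n_{e_2}$ have the same parity. For a tour of $I$ there are three cases.

- If they are odd, the length is at least $2+4+(8-2\delta)>12$.
- If they are even and $n_{OA}\ge2$, the length is at least $2\varepsilon+(4-2\delta)+8>12$.
- If $n_{OA}=0$, then $n_{OX}\ge2$ and the length is at least $12$. Equality forces the tour to begin by going straight to $X$.

The tour that goes to $X$, around the cycle and back to $O$ respects the release times. So $F=|\mathrm{OPT}|=12$ on $I$.

A patient algorithm stays at $O$ until time $6$, and consistency requires it to finish by time $18$. It must therefore follow a shortest tour from time $6$ without pausing. At time $8$ it is at $X$ and has served no other cycle request. The same holds on $I'$.

*The cost on $I'$.* The algorithm still needs a walk from $X$ to $O$ through all cycle requests. If this walk crosses $OX$, its length is at least $10$. Otherwise $n_{OA}$ and $n_{e_1}+n_{e_2}$ are odd, and its length is at least $12-2\delta\ge10$. Thus $|\mathrm{ALG}|\ge18$.

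Entering and leaving the cycle through $A$ gives $|\mathrm{OPT}|\le8+2\varepsilon$ on $I'$. The ratio $18/(8+2\varepsilon)$ tends to $9/4$ as $\varepsilon\to0$. ∎

## 5 A single-exponential time implementation

We use the decomposition of [1, Section 5]. Fix the first unreleased request $u$ and the set $S$ of released requests that precede it. Both $\ell_\sigma$ and $r_\sigma$ are minimized by a shortest path from $O$ through $S$ to $u$, followed by a shortest completion from $u$.

The Bellman–Held–Karp dynamic program [11, 12] computes these lengths for all pairs $(S,u)$ in $O(n^22^n)$ time. We run it at time $0$, after each release, and once for the breaking rule. The total time is $O(n^32^n)$. This is a factor $n$ more than in [1], because our estimated locations change.

**Remark 12.** For trees, rings and flowers, [1, Section 6] constructs small *dominating sets* of orders from the locations and the released set. Such a set contains an order whose values $\ell_\sigma$ and $r_\sigma$ are no larger than those of some optimal order, whatever the release times.

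We may restrict Definition 6 to the dominating set for the current estimated locations. Indeed, let $t=|\mathrm{OPT}|/2+\Delta$, and consider the instance with the estimated locations at time $t$ and the true release times. Adding round trips to OPT shows that its optimum is at most $2t$. Each of its optimal orders thus has $\ell_\sigma(t)\le2t$ and $r_\sigma(t)\le t$, so Lemma 7 still holds.

Our guarantees are therefore available in polynomial time on rings. On trees and flowers they are available in FPT time, parameterized by the number of leaves or petals.

## 6 Optimal robustness on trees

We now consider the closed variant on a tree rooted at $O$. Let $H(t)$ be the subtree spanned by $O$ and the requests released by time $t$, and let $H=H(t_f)$. We keep Step 1 and the breaking rule, and replace Steps 2–5 by a single rule.

> Follow the plan at unit speed up to position $m$, waiting whenever moving on would leave $H(t)$.

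**Lemma 13.** *Suppose that $t\ge T$ and the plan leaves $H(t)$ at a position $s<m$. Then the plan moves away from $O$ throughout $[s,m]$, and $w(s)$ is the point of $H(t)$ nearest to $w(m)$.*

*Proof.* Just after position $s$, the plan lies on a simple path between two consecutive stops. A simple path that leaves a subtree containing the root never returns to it, and moves away from the root. This path therefore ends outside $H(t)\supseteq H(T)$. Its end is then the predicted location of a request released after $T$, whose position is at least $m$. ∎

*Proof of Theorem 5.* **Robustness.** At time $t_f$ the server is at a point $z\in H$, and $F$ is twice the total length of $H$. The server can cover $H$ and end at $O$ by traversing the path from $z$ to $O$ once and the rest of $H$ twice. Thus $|\mathrm{ALG}|\le t_f+F\le2|\mathrm{OPT}|$.

**Smoothness.** Consider the run without the breaking rule. Let $m^*\le m$ be its final position, reached at time $t^\circ$. We claim that
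$$t^\circ\le\max\{2T,|\mathrm{OPT}|\}.$$

If the server never waits between $T$ and $t^\circ$, then $t^\circ=T+m^*\le2T$. Otherwise, let its last wait be at position $s<m^*$ and end at time $t$. By Lemma 13, the plan moves away from $O$ on $[s,m^*]$, and $w(m^*)\notin H(t')$ for $t'<t$.

Since $w(m^*)\in H$, this point lies on the path from $O$ to some $x_j$. Necessarily $t_j\ge t$. Hence
$$t^\circ=t+m^*-s\le t_j+d(O,x_j)\le|\mathrm{OPT}|,$$
which proves the claim.

By Lemma 13, $w(m^*)$ is the point of $H$ nearest to $w(m)$, and $w((m^*,m])$ is disjoint from $H$. So all requests at positions below $m$ have been served by time $t^\circ$.

The rest of the plan from $w(m)$, with all detours, has length at most $T+2\Delta$ and visits all other requests. In a tree, the nearest-point projection onto $H$ fixes $H$ and does not increase lengths. Projecting this walk gives a walk from $w(m^*)$ to $O$ that visits the same requests and is no longer.

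The server could start this walk at time $\max\{t^\circ,t_f\}$, and the breaking rule does at least as well. By (2),
$$|\mathrm{ALG}|\le\max\{2T,|\mathrm{OPT}|\}+T+2\Delta\le\big(\tfrac32+5\eta\big)|\mathrm{OPT}|. \qquad ∎$$

## 7 Conclusion

For open LA-OLTSP in general metrics, the optimal pairs of consistency and robustness are exactly $(2-\lambda,\,2+\lambda)$ for $0\le\lambda\le1/2$. At the endpoint $(3/2,\,5/2)$, the optimal ratio for small errors is exactly $3/2+5\eta$. For the closed variant on trees, optimal consistency costs nothing in robustness.

For the closed variant in general metrics, the best robustness at consistency $3/2$ lies in $[2,\,9/4]$, and we have not determined it. By Theorem 4, an algorithm that beats $9/4$ must sometimes leave the origin before the time reaches half the length of a shortest tour.
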